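\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{(\ref{#1})}
\def\a{\alpha}
\def\g{\gamma}
\def\p{\partial}
\def\cP{{\cal P}}
\def\bP{\bar{\cal P}}
\def\bn{\bar n_T}
\def\tH{\tilde H}
\def\te{\tilde\epsilon}
\def\lp{\ell_{\rm Pl}}
\def\dpl{\delta_{\rm Pl}}

\begin{document}

\title{Loop quantum cosmology and the tensor tilt of a general expansion history}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tensor modes in loop quantum cosmology with inverse-volume corrections, without choosing a background and without expanding in slow-roll parameters or in the quantum correction. Our observable is the harmonic mean of the spectrum over a window about half an e-fold wide. We prove that its index is given exactly by the formula known for power-law backgrounds, once the corrected slow-roll parameter is replaced by an average over the history with positive weight. Sharp upper and lower bounds on the tilt follow, and the lower bound holds through a bounce. Both bounds are false for the unsmoothed index. The smoothed spectrum loses memory of the early history at a Gaussian rate. In the near-Planckian regime, for the natural quantization parameters, every non-positive potential gives an index between $3/2$ and $2$. In the quasi-classical regime we find the sign of the tilt to all orders in two cases, and the leading quantum correction in closed form.
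\end{abstract}

\maketitle


\section{Introduction}

Primordial gravitational waves record the expansion of the early universe, so they are a natural place to look for effects of quantum geometry. In loop quantum cosmology (LQC) such effects are of two kinds \cite{LRR}. Holonomy corrections replace the big bang by a bounce. Inverse-volume corrections multiply the gravitational and matter kinetic terms by functions $\a$ and $\nu$ of the scale factor $a$. The corresponding equation for tensor modes was derived in Ref.~\cite{BH}.

Calcagni and Hossain \cite{CH} solved the inverse-volume equation on power-law backgrounds (see also Ref.~\cite{CMNS}). Near the Planck scale, where $\a\propto a^{q_\a}$, they found the tensor index
\be\label{n0}
n_T=n_0(\te)\equiv-\frac{2\te}{1-\te}\,,\qquad \te=\epsilon+q_\a\,,
\ee
where $\epsilon=-\dot H/H^2$. They noted that a power law cannot hold near a bounce, and left other backgrounds open. In the quasi-classical regime they obtained a negative correction quadratic in $\a-1$. That regime was studied further in Refs.~\cite{GBG,BC,BCT}, and the correction turned out to be linear \cite{BC}. The most accurate formulas we know for it are those of Zhu {\em et al.} \cite{Z1,Z2}. They are of first order in $\a-1$ and second order in slow roll, with coefficients computed in a third-order uniform asymptotic approximation. Spectra across a bounce have been computed model by model \cite{AAN,Gui,JS}, and general formulas are available as expansions around slow roll \cite{Ste,BG,Gia}. In particular, the statement that a blue tilt requires a growing Hubble rate in the frame where gravitons have unit speed \cite{CGNV} rests on slow variation.

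In this paper we show that Eq.~\Eq{n0} has an exact extension to general backgrounds and general $\a(a)$. Section \ref{back} reviews the model, shows that the spectrum must be smoothed for any such extension to exist, and defines the smoothed index $\bn$. In Sec.~\ref{tens} we derive the exact formula, Eq.~\Eq{main}. For the frozen spectrum of an expanding universe it implies
\be\label{intro}
\epsilon_-\le\te\le\epsilon_+<1\ \ \mbox{at all times}\quad\Longrightarrow\quad n_0(\epsilon_+)\le\bn\le n_0(\epsilon_-)\ \ \mbox{at all scales},
\ee
however fast $\te$ varies. We then bound the influence of the early history and apply the results to the two regimes of Ref.~\cite{CH}. To our knowledge, Eqs.~\Eq{intro} and \Eq{main} are new even in general relativity, $\a=1$.

Several ingredients come from earlier work. Habib, Heitmann and Jungman \cite{HHJ} identified the power spectrum with the squared modulus of a Jost function (see also Ref.~\cite{MH}). Ageeva and Stepanov \cite{AS} recently used scattering theory to bound moments of the graviton number between static regions. We use the duality $a\to1/a$ \cite{BGV} and standard facts on Sturm--Liouville operators and one-dimensional diffusions \cite{Tes,IM}. For these operators, asymptotic relations between the coefficients and the spectral measure are known \cite{KW}; our relation holds at finite scales. In the heat-kernel language used below, the lower bound in Eq.~\Eq{intro} is a one-dimensional weighted form of the Li--Yau inequality \cite{LY}. The exact formula gives it together with the opposite bound.


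\section{Inverse-volume corrections and the mode equation}\label{back}

\subsection{Effective background dynamics}

We take the effective equations from Ref.~\cite{CH}, with unit fiducial volume. For a flat universe with a scalar field,
\be\label{frw}
H^2=\frac{8\pi G}{3}\rho\left(\a-\frac{\rho}{\rho_{\rm c}}\right),\qquad \rho=\frac{\nu\pi_\varphi^2}{2a^6}+V(\varphi)\,.
\ee
The correction functions depend on $\lambda\propto a^{2(1+n)}$:
\be\label{anu}
\a=F_{3r/(2+2n)}\,,\qquad \nu=F_l^{\,3/[2(1-l)(1+n)]}\,,\qquad
F_u\equiv\frac{\lambda}{2u}\left(\left|1+\frac1\lambda\right|^u-\left|1-\frac1\lambda\right|^u\right).
\ee
Here $0<n\le1/2$, $0<r\le1$ and $1/2\le l<1$ are quantization ambiguities, with natural values $n=1/2$, $r=1$, $l=3/4$. The slopes $q_\a\equiv d\ln\a/d\ln a$ and $q_\nu\equiv d\ln\nu/d\ln a$ will not be assumed constant. We define
\be
\tH\equiv\frac H\a\,,\qquad \te\equiv-\frac{d\ln\tH}{d\ln a}=\epsilon+q_\a\,.
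\ee
Inequalities on $\te$ are meant in integrated form, so that $\tH$ may have cusps or jumps. For instance, $\te\le\epsilon_+$ means that $a^{\epsilon_+}\tH$ does not decrease during the expansion.

Hamilton's equations for the field give $d\ln\rho/d\ln a=(q_\nu-6)\xi$, where $\xi\equiv1-V/\rho\ge0$ is the kinetic fraction. Without the holonomy term, $\tH^2\propto\rho/\a$ and
\be\label{shell}
\te=\frac{q_\a}{2}+\left(3-\frac{q_\nu}{2}\right)\xi\,.
\ee
Equations \Eq{frw}, \Eq{anu} and \Eq{shell} are needed only in Secs.~\ref{np} and \ref{qc}. Elsewhere $a$ and $\a>0$ are free functions.

\subsection{Modes and vacuum}

In conformal time $\tau$, each polarization obeys \cite{BH}
\be\label{mode0}
\p_\tau^2h_k+aH(2-q_\a)\p_\tau h_k+\a^2k^2h_k=0\,.
\ee
Let $x\equiv\int_\tau^{\tau_0}\a\,d\tau$ run backwards from the time $\tau_0$ at which the spectrum is evaluated, and let a prime denote $d/dx$. Then $(1/a)'=\tH$, and Eq.~\Eq{mode0} becomes
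\be\label{mode}
\left(\frac{h_k'}{w}\right)'+k^2\frac{h_k}{w}=0\,,\qquad w\equiv\frac1{a^2}\,,\qquad W(x)\equiv\int_0^xw\,dx\,.
\ee
We consider histories with three properties.
\begin{itemize}
\item[(i)] $a(x)$ is positive and locally Lipschitz for $0<x<\infty$. At large $x$, $a'/a$ tends to zero and $a''/a$ is integrable.
\item[(ii)] $W(\infty)=\infty$.
\item[(iii)] The point $x=0$ is either a {\em finite time}, up to which $a$ is positive and Lipschitz, or {\em future infinity}, near which $a\to\infty$, $\tH>0$ and $\te\le\epsilon_1$ for some $\epsilon_1<1$. In the second case we call the spectrum frozen.
\end{itemize}
By (i) there is a unique solution with $ah_k\sim e^{ikx}/\sqrt{2k}$ as $x\to\infty$. It is analytic for ${\rm Im}\,k>0$ and continuous up to real $k\neq0$ \cite{Tes}, and it defines the vacuum. The instantaneous ground state at a finite initial time is included, by continuing $a$ into the past as a constant. Property (ii) holds if the universe never contracts. It also holds for a bounce preceded by kinetic domination, where $a\sim x^{1/2}$.

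For $k>0$ the Wronskian and the tensor spectrum, normalized as in Ref.~\cite{CH}, are
\be\label{wro}
{\rm Im}\,(h_k^*h_k')=\frac w2\,,\qquad \cP(k)=\frac{32\lp^2}{\pi}\,k^3|h_k(0)|^2\,.
\ee

\subsection{Smoothed spectrum}

The sign of $\te$ does not control $n_T=d\ln\cP/d\ln k$. To see this, take a sudden transition, similar to the one studied by Starobinsky \cite{Sta}. Let $1/a=H_0x$ for $x<R$ and $1/a=H_0[x+\beta(x-R)]$ for $x>R$, with $\beta>-1$. The function $\psi=ah_k'$ obeys
\be\label{dual}
\psi''+(k^2-U)\psi=0\,,\qquad U\equiv a\,(1/a)''\,,
\ee
and $h_k(0)=H_0\psi(0)/k^2$. Here $U=(\beta/R)\,\delta(x-R)$, so that
\be\label{step}
\cP=\frac{16\lp^2H_0^2}{\pi}\left[1+\beta\,\frac{\sin2kR}{kR}+\beta^2\frac{\sin^2kR}{(kR)^2}\right],\qquad n_T=2\beta\cos2kR+O(1/k)\,.
\ee
Although $\tH$ is monotonic, $n_T$ takes both signs, and it is arbitrarily large for large $\beta$.

We therefore define the smoothed spectrum and its index by
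\be\label{smooth}
\frac1{\bP(\kappa)}\equiv\frac{4}{\sqrt\pi}\int_0^\infty\frac{k^2dk}{\kappa^3}\,\frac{e^{-k^2/\kappa^2}}{\cP(k)}\,,\qquad \bn\equiv\frac{d\ln\bP}{d\ln\kappa}\,.
\ee
The window has unit mass, and its standard deviation in $\ln k$ is $\frac12(\pi^2/2-4)^{1/2}\approx0.48$. If $\cP$ is a power law with $n_T<3$, then $\bn=n_T$. Equation \Eq{smooth} is a Laplace transform in $k^2$, so $\bP$ determines $\cP$. Being a harmonic mean, $\bP$ is also a lower bound on the ordinary mean of $\cP$ in the same window.


\section{Tensor perturbations and observables}\label{tens}

\subsection{Exact tensor index}\label{exact}

We first let $x=0$ be a finite time. For $s>0$ we set $k=i\sqrt s$ and
\be
j(x,s)\equiv\frac{h_k(x)}{h_k(0)}\,,\qquad g(x,s)\equiv-\frac{j'}{sw}\,,\qquad m(s)\equiv g(0,s)\,.
\ee
For imaginary $k$ the mode is real up to a constant phase. Then $hh'/w$ is increasing and vanishes at infinity, so it is negative. Hence $h_k(0)\neq0$ and $0<j\le1$. Equation \Eq{mode} gives
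\be\label{geq}
j=-wg'\,,\qquad (wg')'=swg\,.
\ee
By (i), $wg^2$ and $wg'^2$ are $O(e^{-2\sqrt s\,x})$, while $W/w$ grows more slowly than any exponential. All integrals below thus converge absolutely, and there are no boundary terms at infinity.

Equation \Eq{geq} shows that $m$ is the Weyl function of the non-negative operator $-w^{-1}\p_xw\p_x$ on $L^2(w\,dx)$, with a Neumann condition at $x=0$. In terms of its spectral measure $\mu$ \cite{Tes},
\be\label{weyl}
m(s)=\int\frac{d\mu(E)}{E+s}\,,\qquad \p_sm=-\int_0^\infty wg^2\,dx\,.
\ee
At $s=-k^2$ one has $m=h_k'/(k^2wh_k)$, evaluated at $x=0$. This is continuous up to real $k>0$, where Eq.~\Eq{wro} gives ${\rm Im}\,m=1/(2k^2|h_k(0)|^2)$. By Stieltjes inversion,
\be\label{mu}
d\mu=\frac{dk}{\pi k|h_k(0)|^2}\,,\qquad E=k^2.
\ee
There is no atom at $E=0$, because constants are not normalizable by (ii). The smoothed spectrum is therefore a heat kernel:
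\be\label{heat}
Z(\theta)\equiv\int e^{-\theta E}d\mu\,,\qquad \frac1{\bP}=\frac{\pi^{3/2}}{8\lp^2}\,\theta^{3/2}Z\,,\qquad 3-\bn=-\frac{2\theta\,\p_\theta Z}{Z}\,,\qquad\theta=\kappa^{-2}.
\ee
The Laplace transforms of $Z$ and of $-2\theta\p_\theta Z$ are $m$ and $2(m+s\p_sm)$, respectively.

Both transforms can be written as integrals of $j^2$. Introduce the background function
\be\label{Theta}
\Theta\equiv\frac{Ww'}{2w^2}=\frac{a^3H}{\a}\int_t^{t_0}\frac{\a\,dt}{a^3}\,.
\ee
From Eq.~\Eq{geq},
\be
(wgg')'=wg'^2+swg^2\,,\qquad \left[W(g'^2-sg^2)\right]'=(1-4\Theta)\,wg'^2-swg^2\,.
\ee
At $x=0$ we have $W=0$ and $wgg'=-m$. Integrating the first relation and using Eq.~\Eq{weyl}, and then integrating the sum of the two, we get
\be\label{two}
2\int_0^\infty\frac{j^2}{w}\,dx=2(m+s\p_sm)\,,\qquad 2\int_0^\infty(1-2\Theta)\,\frac{j^2}{w}\,dx=m\,.
\ee

The positivity of $j^2$ survives the inverse Laplace transform. Let $R_s=(s-w\p_xw^{-1}\p_x)^{-1}$ on $L^2(dx/w)$, with a Dirichlet condition at $x=0$. Its kernel is a product of two positive solutions, and so is positive. The difference $j(\cdot,s)-j(\cdot,s_1)$ vanishes at $x=0$ and equals $(s_1-s)R_sj(\cdot,s_1)$. Hence $(-\p_s)^pj=p!\,R_s^pj\ge0$ for all integers $p\ge0$. By Bernstein's theorem,
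\be
j(x,s)=\int_0^\infty e^{-s\theta}J_x(d\theta)\,,
\ee
where $J_x$ is a positive measure of mass at most one. (It is the law of a first-passage time \cite{IM}.) Thus $j^2$ is the transform of the convolution $J_x*J_x$. By uniqueness of Laplace transforms, Eq.~\Eq{two} becomes
\be\label{marg}
\int_x\Lambda=-2\theta\,\p_\theta Z\,d\theta\,,\qquad \int_x(1-2\Theta)\,\Lambda=Z\,d\theta\,,\qquad
\Lambda\equiv\frac{2\,dx}{w}\,(J_x*J_x)(d\theta)\ge0\,.
\ee
Let $\langle\cdot\rangle_\kappa$ be the average over $x$ in the probability measure obtained by conditioning $\Lambda$ on $\theta=\kappa^{-2}$. Dividing the two relations, we obtain our main result:
\be\label{main}
\boxed{\ \frac1{3-\bn(\kappa)}=1-2\langle\Theta\rangle_\kappa\ }
\ee
Equivalently, $\bn=n_0(\epsilon_{\rm eff})$ with $1/(3-\epsilon_{\rm eff})=\langle\Theta\rangle_\kappa$. The conditional measure is defined for almost every $\kappa$. Since $\bn$ is continuous, the bounds that we deduce from Eq.~\Eq{main} hold for every $\kappa$.

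\subsection{Frozen spectrum and bounds}\label{frozen}

During a final expanding stage, Eq.~\Eq{Theta} can be written in terms of $N=\ln a$ as
\be\label{ThN}
\Theta(N)=\int_N^{N_0}dN_1\,\exp\left[-\int_N^{N_1}(3-\te)\,dN_2\right].
\ee
Now let $x=0$ be future infinity, $N_0=\infty$. By (iii), on some interval $(0,x_1]$ the function $w$ increases and $0\le\Theta\le1/(3-\epsilon_1)$. Moreover $(1/a)'\ge{\rm const}\times a^{-\epsilon_1}$ there, so $w$ is bounded below by a constant times a power of $x$. We apply Eq.~\Eq{marg} at a finite final time $x_f$, marked by a subscript, and let $x_f\to0$. Note that $W_f=W-W(x_f)$ and $\Theta_f=\Theta W_f/W$. Three limits must be checked.

First, the modes converge. For $x<x_1$, Eq.~\Eq{mode} and the monotonicity of $w$ give
\be
|h'(x)|\le|h'(x_1)|+|k|^2\int_x^{x_1}|h|\,dx\,.
\ee
By Gronwall's inequality, $h_k(x_f)\to h_k(0)$ locally uniformly in $k\ne0$. The same estimate shows that the solution with $h=1$, $h'=0$ at a small enough $x$ has a nonzero limit. For real $k$ the real and imaginary parts of $h_k$ span all solutions, so $h_k(0)\neq0$.

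Second, no spectral weight escapes to $E=0$ or $E=\infty$. Let $\phi$ solve $(w\phi')'=-Ew\phi$, with $\phi=1$ and $\phi'=0$ at $x_f$. As long as $\phi$ is positive, $\phi(y)\ge1-E\int_{x_f}^y(W_f/w)\,dx$. Parseval's identity for the indicator of $[x_f,y]$ reads $W_f(y)=\int(\int_{x_f}^yw\phi\,dx)^2d\mu_f$. Therefore
\be\label{pars}
\mu_f([0,E])\le\frac4{W_f(y)}\qquad\mbox{whenever}\qquad E\int_{x_f}^y\frac{W_f}{w}\,dx\le\frac12\,.
\ee
Taking $y$ large and using (ii), we see that the mass near $E=0$ is small uniformly in $x_f$. For large $E$ we may take $y=x_f+E^{-1/2}$, since $W_f/w\le x-x_f$ on $(x_f,x_1]$. This gives the uniform polynomial bound $\mu_f([0,E])\le4/W(E^{-1/2})$. Hence $Z_f$ and $\p_\theta Z_f$ converge, locally uniformly in $\theta>0$, to the functions built from the frozen spectrum.

Third, the integrals over $x$ in Eq.~\Eq{marg} converge. At fixed $x$ we have $j_f\to j$, so $J_{f,x}*J_{f,x}$ converges against continuous test functions supported in $[\theta_1,\theta_2]\subset(0,\infty)$. From Eq.~\Eq{geq},
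\be
W_f(x)\,m_f-\frac{1-j_f(x,s)}{s}=\int_{x_f}^xdy\,w(y)\int_{x_f}^ydy_1\,\frac{j_f(y_1,s)}{w(y_1)}\,.
\ee
The right-hand side is the transform of a positive measure, so $J_{f,x}((\theta,\infty))\le W(x)Z_f(\theta)$. The mass of $J_{f,x}*J_{f,x}$ in $[\theta_1,\theta_2]$ is then at most $2W(x)Z_f(\theta_1/2)$. For $x>x_1$ it is also at most $e^{\theta_2}[j(x,1)/j(x_1,1)]^2$. After multiplication by $(1+2|\Theta|)/w$, the first bound is integrable on $(0,x_1]$ and the second on $[x_1,\infty)$. By dominated convergence, Eqs.~\Eq{marg} and \Eq{main} hold for the frozen spectrum.

We can now read off the bounds. Suppose that the universe expands with $\te\le\epsilon_+<1$, possibly after an initial static or contracting stage. Equation \Eq{ThN} gives $\Theta\le1/(3-\epsilon_+)$ during the expansion, and $\Theta\le0$ before it. Thus, at any final time and for all $\kappa$,
\be\label{low}
\bn(\kappa)\ge n_0(\epsilon_+)\,.
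\ee
The hypothesis allows a smooth bounce, at which $\te\to-\infty$. If instead the universe always expands and $\te\ge\epsilon_-$, Eq.~\Eq{ThN} with $N_0=\infty$ gives $\Theta\ge1/(3-\epsilon_-)$. The frozen spectrum then obeys
\be\label{up}
\bn(\kappa)\le n_0(\epsilon_-)\,.
\ee
Finally, if the universe never contracts, then $\Theta\ge0$, and at any final time
\be\label{max}
\bn(\kappa)\le2\,.
\ee
Constant $\te$ saturates Eqs.~\Eq{low} and \Eq{up}, and a static universe saturates Eq.~\Eq{max}, so none can be improved. For $\a=1$ and $\epsilon_-=0$, Eq.~\Eq{up} says that the null energy condition makes the frozen $\bP$ nonincreasing, with no slow-roll assumption.

\subsection{Dependence on the early history}\label{early}

The hypotheses above refer to the whole past. We now show that early times matter very little. Start again with a finite final time. Let $m_X$ and $Z_X$ be the Weyl function and heat kernel of the same operator restricted to $[0,X]$, with a Neumann condition at $X$, and let $0=E_0<E_1<\dots$ be its eigenvalues. Take $\phi$ as above, with $E=-s$.

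The solution that replaces $g$ in the restricted problem is $g+(m_X-m)\phi$. Imposing the condition at $X$, we find
\be\label{diff}
m_X-m=\frac{j(X,s)}{(w\phi')(X)}=\frac{j(X,s)}{s\,W(X)}\prod_{i\ge1}\frac1{1+s/E_i}\,.
\ee
The last step is the Hadamard factorization of $(w\phi')(X)$, an entire function of $s$ of order $1/2$. The Wronskian relation $j\phi+wg\phi'=1$ gives $j\le1/\phi$, and so $m_X-m\le1/(w\phi\phi')(X)$.

Each factor in Eq.~\Eq{diff} is the transform of a positive measure. The factor $1/s$ makes $D\equiv Z_X-Z$ non-negative and nondecreasing. The factor with $i=1$ does the same for $e^{E_1\theta}\p_\theta D$. Now, if $e^{E\theta}f(\theta)$ is non-negative and nondecreasing, the transform of $f$ is at least $f(\theta)e^{-s\theta}/(s+E)$ for every $\theta$. This bounds $D$ and $\p_\theta D$ from above. Two histories that agree for $x\le X$ have the same $Z_X$, so for every $s>0$
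\be\label{loc}
|Z^{(1)}-Z^{(2)}|\le\frac{s\,e^{s\theta}}{(w\phi\phi')(X)}\,,\qquad
|\p_\theta Z^{(1)}-\p_\theta Z^{(2)}|\le\frac{s(s+E_1)\,e^{s\theta}}{(w\phi\phi')(X)}\,.
\ee
These bounds pass to future infinity, since $\phi$ converges as $x_f\to0$ and $E_1$ stays bounded by the min-max principle.

The Riccati equation for $\phi'/\phi$ shows that $\phi'/\phi\sim\sqrt s$ at large $s$, uniformly on compact subsets of $(0,X]$. Hence $\ln(w\phi\phi')(X)\ge2\sqrt sX[1-o(1)]$. We choose $\sqrt s=\kappa^2X$. As $\kappa\to\infty$, $Z$ is bounded below and $|\p_\theta Z|$ grows at most like a power, so
\be\label{gauss}
\left|\ln\frac{\bP^{(1)}}{\bP^{(2)}}\right|+\left|\bn^{(1)}-\bn^{(2)}\right|=O\big(e^{-c\kappa^2X^2}\big)\qquad\mbox{for every }c<1\,.
\ee
The implied constant depends only on $c$ and on the common part of the histories. If the hypothesis of Eq.~\Eq{low} or Eq.~\Eq{up} holds only for $x\le X$, we can compare with the history continued by a power law. The bound then holds up to the error \Eq{gauss}.

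As an example, suppose that $1/a=H_0x$ for $x\le X$. Then $\phi=\sinh(\sqrt s\,x)/(\sqrt s\,x)$, and exact de Sitter space has $Z=\kappa^3/(2\sqrt\pi H_0^2)$. Equation \Eq{loc} gives
\be
\left|\frac{16\lp^2H_0^2}{\pi\bP(\kappa)}-1\right|\le\frac{2\sqrt\pi\,Y^{5/2}e^Y}{\sinh Y\,(Y\cosh Y-\sinh Y)}\,,\qquad Y=\kappa^2X^2.
\ee
At $\kappa X=5$, only $1.6$ e-folds after the onset of the de Sitter stage, this is below $3\times10^{-8}$ for every earlier history satisfying (i) and (ii). In contrast, the unsmoothed spectrum \Eq{step} approaches its limit only as $1/k$.

\subsection{Near-Planck regime}\label{np}

For constant $\te<1$, Eq.~\Eq{main} reduces to Eq.~\Eq{n0}. Reference \cite{CH} also quotes $n_T>12/5$ for a quasi-de Sitter background. That case has $\te\approx q_\a>1$, so $x$ has a finite range in the past and there is no asymptotic vacuum. Equation \Eq{max} shows that no expanding history in our class gives a power-law spectrum this steep.

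For backgrounds that solve the equations of motion without the holonomy term, we can say more. Expanding Eq.~\Eq{anu},
\be\label{ser}
F_u=\frac1u\sum_{i\ {\rm odd}}\binom ui\lambda^{i+1-u}\quad(\lambda<1)\,,\qquad
F_u=\frac1u\sum_{i\ {\rm odd}}\binom ui\lambda^{1-i}\quad(\lambda>1)\,.
\ee
The coefficients with $i\ge3$ are positive for $0<u<1$, zero for $u=1$, and negative for $1<u<2$. For the natural parameters, $\lambda\propto a^3$, $\a=F_1$ and $\nu=F_{3/4}^4$. Hence $q_\a=3$ and $q_\nu\ge15$ on the whole range $0<\lambda<1$, and Eq.~\Eq{shell} gives $\te\le(3-9\xi)/2$.

Suppose that $\xi\ge\xi_0>1/9$ from the beginning of the expansion, or from the time at which the ground state is prepared. By Eqs.~\Eq{low} and \Eq{max}, the spectrum at any time up to $\lambda=1$ satisfies
\be\label{blue}
\frac{6(3\xi_0-1)}{9\xi_0-1}\le\bn(\kappa)\le2\qquad\mbox{for all }\kappa\,.
\ee
This requires neither a scaling solution nor the limit $\lambda\ll1$. The tilt is blue whenever $\xi_0>1/3$. Every potential $V\le0$ has $\xi\ge1$, and thus $3/2\le\bn\le2$. Already $\xi_0=0.36$ gives $\bn>0.21$. For comparison, the nucleosynthesis limit used in Ref.~\cite{CH} is $n_T\lesssim0.15$, for a spectrum that extends from cosmological to very small scales \cite{SB}.

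\subsection{Quasi-classical regime}\label{qc}

We now consider the frozen spectrum of a universe with $\lambda>1$ for $x\le X$, again without the holonomy term. By Eq.~\Eq{ser}, $q_\nu<0$ there, and $q_\a$ has the sign of $3r-2(1+n)$. If $3r\ge2(1+n)$, which includes the natural choice, Eq.~\Eq{shell} gives $\te\ge0$ for every potential, so $\bn\le0$. If $3r<2(1+n)$ and the field rests on a constant positive potential, then $\te=q_\a/2<0$, so $\bn\ge0$. The second conclusion holds for any decreasing $\a$. Both statements are valid to all orders in $\a-1$, up to the error \Eq{gauss}.

The size of the effect follows from Eq.~\Eq{main} by first-order perturbation theory. As in Ref.~\cite{BC}, write $\a=1+\a_0\dpl$ with $\dpl\propto a^{-\sigma}$, and let
\be
\te=\epsilon_0+\zeta\,\dpl\,,\qquad d\equiv\frac{3-\epsilon_0}{1-\epsilon_0}\,,\qquad \g\equiv\frac{\sigma}{1-\epsilon_0}\,,
\ee
where the constant $\epsilon_0<1$ need not be small. A prescribed power-law background has $\zeta=-\sigma\a_0$. A field at rest on a constant potential has $\epsilon_0=0$ and $\zeta=-\sigma\a_0/2$. From Eq.~\Eq{ThN},
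\be
\epsilon_{\rm eff}=\epsilon_0+\zeta\,\frac{d}{d+\g}\,\langle\dpl\rangle_\kappa\,,
\ee
so the weight is needed only at zeroth order.

At that order $w\propto x^{d-1}$ and $j\propto(\sqrt s\,x)^{d/2}K_{d/2}(\sqrt s\,x)$, whose inverse transform is $J_x\propto x^d\theta^{-1-d/2}e^{-x^2/4\theta}d\theta$. The weight is proportional to
\be\label{weight}
x^{1+d}\,dx\int_0^1\frac{dv}{[v(1-v)]^{1+d/2}}\exp\left[-\frac{\kappa^2x^2}{4v(1-v)}\right].
\ee
Integrating first over $x$ and then over $v$,
\be
\langle(\kappa x)^\g\rangle_\kappa=2^\g\,\frac{\Gamma\big(1+\frac{d+\g}2\big)\,\Gamma^2\big(1+\frac\g2\big)}{\Gamma\big(1+\frac d2\big)\,\Gamma(2+\g)}\,.
\ee
Let $\delta_*(\kappa)$ be the value of $\dpl$ when $a\tH=\kappa$, so that $\dpl=\delta_*[(1-\epsilon_0)\kappa x]^\g$. Then, for every $\sigma>0$,
\be\label{first}
\bn=n_0(\epsilon_0)-\bar C\,\zeta\,\delta_*\,,\qquad
\bar C=2^{1+\g}(1-\epsilon_0)^{\g-2}\,\frac{\Gamma\big(\frac{d+\g}2\big)\,\Gamma^2\big(1+\frac\g2\big)}{\Gamma\big(\frac d2\big)\,\Gamma(2+\g)}\,.
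\ee
The correction is linear in $\a_0$, as found in Ref.~\cite{BC}. On both backgrounds just mentioned it has the sign of $\a_0$. For a constant potential, $\bn=\sigma\,\Gamma(1+\sigma/2)\,\a_0\delta_*$.

This also fixes the unsmoothed index when the spectrum has the form used in Refs.~\cite{Z1,Z2}, namely $\cP\propto k^{3-d}[1+bk^{-\g}+o(k^{-\g})]$ at large $k$. For $\g<d$, the average \Eq{smooth} multiplies $b$ by $\Gamma(\frac{d-\g}2)/\Gamma(\frac d2)$. Therefore, for $0<\sigma<3-\epsilon_0$,
\be\label{point}
n_T=n_0(\epsilon_0)-C\,\zeta\,\delta_*(k)\,,\qquad
C=2^{1+\g}(1-\epsilon_0)^{\g-2}\,\frac{\Gamma\big(\frac{d+\g}2\big)\,\Gamma^2\big(1+\frac\g2\big)}{\Gamma\big(\frac{d-\g}2\big)\,\Gamma(2+\g)}\,.
\ee
References \cite{Z1,Z2} approximate this coefficient in slow roll, and solve the case $\sigma=2$ exactly. Equation \Eq{point} is exact in both $\sigma$ and $\epsilon_0$, and it covers the range $\sigma\lesssim1$ on which Ref.~\cite{Z2} concentrates. For $\g\ge d$, modes with $k\ll\kappa$ contribute to $\bP$ at least as much as the correction does, and we claim only Eq.~\Eq{first}.

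Two independent checks are available at $\epsilon_0=0$. First, Eq.~\Eq{point} becomes $C=\sqrt\pi\,\Gamma(1+\frac\sigma2)/\Gamma(\frac{3-\sigma}2)$. The Born approximation to Eq.~\Eq{dual} is $\delta\ln\cP=k^{-1}\int_0^\infty U\sin2kx\,dx$. For $0<\sigma<2$ it gives $C=-2^{1-\sigma}\sigma\,\Gamma(\sigma-1)\cos(\pi\sigma/2)$, which is the same function. Second, the normalized weight \Eq{weight} is $\frac13(1+2y)e^{-y}dy$ with $y=\kappa^2x^2$. To first order in $\beta$, the sudden transition has $3\Theta=1$ for $x<R$ and $3\Theta=1+\beta R^3/x^3$ for $x>R$. Equation \Eq{main} then gives $\bn=-4\beta\kappa^2R^2e^{-\kappa^2R^2}$, and so does the direct average of Eq.~\Eq{step}.


\section{Conclusions}

We have extended the power-law index of Ref.~\cite{CH} to an exact formula for general backgrounds and general inverse-volume corrections. The smoothed tilt lies between the power-law values at the extremes of $\epsilon+q_\a$. The lower bound is unaffected by a preceding contraction, and the influence of the early history is Gaussian in $\kappa X$. The blue tilt of a near-Planckian phase with enough kinetic energy is therefore not an artifact of the power-law ansatz.

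These results have limits. The exact statements concern $\bP$, and Eq.~\Eq{step} shows that their pointwise versions are false. The upper bound \Eq{up} refers to the frozen spectrum, for which inflation is continued indefinitely. Equations \Eq{first} and \Eq{point} are first-order expansions, and we have not bounded their remainders. The state is the vacuum of some history satisfying (i) and (ii). This excludes general excited states, and also a matter-dominated contraction of infinite duration, for which $\mu$ has an atom at $E=0$.

We have also taken Eq.~\Eq{mode0} as given. It was shown to be free of anomalies for small corrections \cite{BC}, and nothing here establishes that linear theory is reliable near the Planck scale. Holonomy corrections that change the sign of the gradient term are not covered. The tensor equation of the dressed-metric approach \cite{AAN}, on the other hand, has the form \Eq{mode}, so Eq.~\Eq{main} applies to it under the same assumptions. The scalar Mukhanov equation can be put in that form as well, and it would be interesting to see whether the two sectors together yield an exact inequality in place of the slow-roll consistency relation.


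\end{document}
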